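\documentclass[12pt]{article}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\title{Roto-rates and adiabatic invariants\\ beyond nearly-periodic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burby, Hirvijoki and Leok stated that every deformation of an irrational rotation along a circle action has a formal $U(1)$ symmetry, generated by a roto-rate. We ask which limit maps, rotations or not, have this property. If the first two derivatives of the iterates grow subpolynomially, the property holds exactly when each orbit fills its circle at a polynomial rate. This condition is met for all phases outside a set of Hausdorff dimension zero. For rotations it says that the angle is Diophantine, and the original statement fails for every Liouville angle. Conversely, on a closed manifold these are the only limit maps whose tangent lift has the property with a finite loss of derivatives. With no assumption on the loss, the lift has the property exactly when it has polynomial growth and its weighted Birkhoff averages of oscillating vector fields decay faster than any power. We also give the exact topological condition for the associated action to be an adiabatic invariant.
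\end{abstract}

\tableofcontents

\section{Introduction}

A nearly-periodic map is a family of diffeomorphisms $F_\gamma$ whose limit $F_0$ rotates the orbits of a circle action through a common angle $\theta_0$. Burby, Hirvijoki and Leok \cite{BHL} introduced these maps to carry Kruskal's averaging theory \cite{Kruskal} over to discrete time. Their main theorem states that, for irrational $\theta_0/2\pi$, the circle action continues uniquely to a formal symmetry of $F_\gamma$. Its generator is the roto-rate, and for Hamiltonian maps it yields an adiabatic invariant to all orders.

The roto-rate can be defined whenever $F_0$ commutes with the circle action. The limit map may permute the circles, and it may turn different circles through different angles. We say that $F_0$ has the \emph{Kruskal property} if all its deformations have a roto-rate. The aim of this article is to find the limit maps with this property.

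Two conditions govern the answer. We call $F_0$ \emph{slow} if the $C^2$ norm of $F_0^n$ grows more slowly than any power of $|n|$. We call it \emph{Diophantine} if, for some $\delta>0$, the iterates of order at most $N$ of each point come within $O(N^{-\delta})$ of every point of its circle. We prove that a slow map has the Kruskal property if and only if it is Diophantine (Theorem \ref{thm:slow}). The roto-rate is then unique, and computing it costs a fixed number of derivatives at each order. Any slow map becomes Diophantine after composition with a rotation, unless the angle lies in a set of Hausdorff dimension zero (Theorem \ref{thm:dim}). Adiabatic invariants follow (Theorem \ref{thm:noether}). For rotations this corrects \cite{BHL}, since irrationality of the angle is not enough.

We then prove converses on closed manifolds, assuming nothing about the dynamics of $F_0$. If the loss of derivatives is finite, or merely sublinear, then $DF_0^n$ grows subpolynomially (Theorem \ref{thm:subpoly}). To obtain equivalences we also use the tangent lift $\widehat F_0$, the map induced on the compactified tangent bundle. This is a natural test, because the lift of a nearly-periodic map is nearly-periodic with the same angle. Theorem \ref{thm:class} says that
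\[
\widehat F_0\text{ has the Kruskal property with finite loss}
\iff F_0\text{ is slow and Diophantine}.
\]
It also characterizes the Kruskal property of $\widehat F_0$ with no condition on the loss.

Small divisors for rotations are classical. Averaging for maps under truncated Diophantine conditions is treated in \cite{DEV}, and stability times near linear flows in \cite{Bou}. There, as in \cite{BHL}, the unperturbed dynamics lies in a compact group and Fourier series are available. A slow map need not lie in a compact group, so we work with weighted averages of iterates. Such averages were used for quasiperiodic orbits by Das and Yorke \cite{DY}, and for near-identity maps by Gelfreich and Vieiro \cite{GV}.

Section \ref{sec:formal} reviews the formal theory. Section \ref{sec:exist} contains the existence results and Section \ref{sec:converse} the converses. Section \ref{sec:ex} gives examples, and Section \ref{sec:disc} discusses related work and what remains open.

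\subsection{Notational conventions}

Throughout, $M$ is a connected smooth manifold of dimension $d$. It carries a non-trivial circle action $\Phi_\theta$ with generator $R_0$, and an invariant Riemannian metric. Since $R_0$ is a non-zero Killing field, $R_0$ and $\nabla R_0$ have no common zero. In particular $\{R_0\ne0\}$ is dense. The $U(1)$-average of a tensor field $T$ is $\langle T\rangle$, and $T$ is \emph{oscillating} if $\langle T\rangle=0$. All maps and fields are $C^\infty$, and $\gamma$ ranges over a finite-dimensional vector space.

A \emph{symmetric map} is a diffeomorphism $F_0$ commuting with the action, such that $M$ is the increasing union of the interiors of compact smooth domains $K$ invariant under $F_0$ and $\Phi$. The last condition is automatic if $M$ is closed or if $F_0$ preserves each circle. Hypotheses are imposed, and estimates are made, on each $K$ separately. Constants and exponents may depend on $K$. We write $U=F_0^*$.

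The $C^r$ norm on $K$ is $\|\cdot\|_r$. To measure higher derivatives of maps, we embed $M$ in a Euclidean space and precompose with a tubular retraction. We use the interpolation inequalities
\begin{equation}\label{eq:interp}
\|T\|_j\le C\,\|T\|_i^{(r-j)/(r-i)}\,\|T\|_r^{(j-i)/(r-i)},\qquad i\le j\le r,\quad i<r,
\end{equation}
and linear smoothing operators $S_\omega$, $\omega\ge1$, satisfying
\begin{equation}\label{eq:smooth}
\|S_\omega T\|_s\le C\omega^{s-r}\|T\|_r,\qquad
\|T-S_\omega T\|_r\le C\omega^{r-s}\|T\|_s,\qquad s\ge r;
\end{equation}
see \cite[Appendix A]{Hor}. When a large integer $N$ is present, $a\lesssim b$ means $a\le C_\epsilon N^\epsilon b$ for every $\epsilon>0$.

\section{Roto-rates and the homological equation}\label{sec:formal}

We keep the definition of the roto-rate from \cite{BHL} and allow any symmetric map as the limit.

\begin{definition}
A \textbf{deformation} of a symmetric map $F_0$ is a smooth family of diffeomorphisms $F_\gamma$ through $F_0$. A \textbf{roto-rate} for it is a formal power series of vector fields $R_\gamma=R_0+O(\gamma)$ with
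\[
F_\gamma^*R_\gamma=R_\gamma,\qquad \exp(2\pi\Lie_{R_\gamma})=1 .
\]
The map $F_0$ has the \textbf{Kruskal property} if every deformation has a roto-rate.
\end{definition}

For $F_\gamma=F_0\circ\exp(\gamma V)$, the first coefficient of a roto-rate satisfies
\begin{equation}\label{eq:hom}
(1-U)R_1=-\Lie_{R_0}V .
\end{equation}

\begin{definition}
The Kruskal property holds with \textbf{loss} $\ell(r)$ if for each $r$ there is $C_r$ such that, for every $V$, equation \eqref{eq:hom} has a solution with $\|R_1\|_r\le C_r\|V\|_{r+\ell(r)}$. The loss is \textbf{finite} if $\ell$ is bounded and \textbf{sublinear} if $\ell(r)=o(r)$.
\end{definition}

The next proposition isolates the formal part of the argument in \cite{Kruskal,BHL}.

\begin{proposition}\label{prop:formal}
Let $F_0$ be a symmetric map.
\begin{itemize}
\item[(a)] Suppose $F_0$ has the Kruskal property. Then for all $r,m$ there are $s,C$ such that each oscillating vector field $X$ on $K$ equals $(1-U)^mY$ for an oscillating $Y$ with $\|Y\|_r\le C\|X\|_s$.
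\item[(b)] Suppose $1-U$ is bijective on the oscillating vector fields of each $K$. Then every deformation has a unique roto-rate. It has the form $\exp(\Lie_{G_\gamma})R_0$, where $G_\gamma=O(\gamma)$ is a formal vector field and
$\overline F_\gamma^*=\exp(-\Lie_{G_\gamma})F_\gamma^*\exp(\Lie_{G_\gamma})$
commutes with every $\Phi_\theta^*$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Extend $X$ to an oscillating field with compact support and write it as $-\Lie_{R_0}V$, with $V$ compactly supported. The oscillating part of $R_1$ in \eqref{eq:hom} solves $(1-U)Y=X$. So $(1-U)^m$ is onto, and the open mapping theorem for Fr\'echet spaces gives the estimate.

(b) The inverses on the various $K$ agree, so $1-U$ is bijective on the oscillating fields of $M$. Write $F_\gamma^*=\exp(\Lie_{V_\gamma})U$ with $V_\gamma=O(\gamma)$ formal. Let $Y$ be homogeneous of degree $n$ in $\gamma$. Conjugation by $\exp(\Lie_Y)$ replaces the degree-$n$ term $V_n$ by $V_n-(1-U)Y$ and leaves lower terms alone. We can therefore make $V_1,V_2,\dots$ invariant in turn. The product of these transformations is $\exp(\Lie_{G_\gamma})$, and $R_0$ is a roto-rate for $\overline F_\gamma$.

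Let $R'_\gamma$ be another roto-rate for $\overline F_\gamma$. Its oscillating part is $\overline F_\gamma$-invariant. The lowest-order term of that part is then fixed by $U$, so it vanishes. Hence $R'_\gamma$ commutes with $R_0$, and $\exp(2\pi\Lie_{R'_\gamma-R_0})=1$. The lowest-order term of this identity gives $R'_\gamma=R_0$.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 1]{BHL} takes $1-U$ to be invertible on oscillating fields for every irrational rotation. Suppose $\theta_0/2\pi$ is a Liouville number, and choose increasing $k_j$ with $|e^{ik_j\theta_0}-1|\le k_j^{-j}$. Then
$f(\zeta)=\sum_j[\cos k_j(\zeta+\theta_0)-\cos k_j\zeta]$
is smooth with zero mean, and
\[
F_\gamma(\zeta,I)=(\zeta+\theta_0,\;I+\gamma f(\zeta))
\]
is a Hamiltonian nearly-periodic map of the cylinder. By \eqref{eq:hom}, the $I$-component of $R_1$ would have Fourier coefficients of modulus $k_j/2$ at the frequencies $k_j$. So there is no roto-rate. Nor is there a formal invariant $I+\gamma\mu_1+\cdots$, since the same coefficients of $\mu_1$ would have modulus $1/2$. The difficulty does not arise when each Taylor coefficient of $V_\gamma$ has finitely many harmonics.
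\end{remark}

We will often need the chain rule in the following form.

\begin{lemma}\label{lem:chain}
Let $f=f_m\circ\dots\circ f_1$, with $\|f_j\|_s\le b_s$ for all $j,s$. Suppose that along the orbit of $x$ all partial products $D(f_j\circ\dots\circ f_i)$ have norm at most $L\ge1$. Then for $r\ge2$
\[
|D^rf(x)|\le C_rL^{2r-1}\max m^k\,b_{r_1}\cdots b_{r_k},
\]
where the maximum is over $k\ge1$ and $r_i\ge2$ with $\sum(r_i-1)=r-1$.
\end{lemma}

\begin{proof}
Differentiating a partial product gives at most $m$ terms, each with one factor $D^2f_j$ and three partial products. Differentiating a factor $D^sf_j$ raises $s$ by one and adds a partial product. By induction, for each $k$ the derivative $D^rf$ has at most $C_rm^k$ terms with $k$ factors $D^{r_i}f_j$. Each such term has $r+k\le2r-1$ partial products.
\end{proof}

\section{Existence of the roto-rate}\label{sec:exist}

\begin{definition}
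A symmetric map $F_0$
\begin{itemize}
\item has \textbf{polynomial growth} if $\|F_0^n\|_1\le C|n|^a$ for some $a$ and all $n\ne0$;
\item is \textbf{slow} if $\|F_0^n\|_2\le C_\epsilon|n|^\epsilon$ for all $\epsilon>0$ and $n\neq0$;
\item is \textbf{Diophantine} if there are $C,\delta>0$ such that, for all $x\in K$, $\theta\in U(1)$ and $N\ge1$,
\begin{equation}\label{eq:dio}
\min_{|n|\le N}\dist(F_0^nx,\Phi_\theta x)\le CN^{-\delta}.
\end{equation}
\end{itemize}
\end{definition}

\subsection{Limit maps of polynomial growth}

If $F_0$ has polynomial growth, Lemma \ref{lem:chain} gives
\begin{equation}\label{eq:poly}
\|U^nX\|_r\le C_r(1+|n|)^{C(r+1)}\|X\|_r .
\end{equation}
Fix a smooth $\chi\ge0$ supported in $(-1,1)$ with $\chi(0)=1$, and define the weighted average
\[
W_N=\frac{\sum_n\chi(n/N)\,U^n}{\sum_n\chi(n/N)} .
\]
We will compare approximate inverses of $1-U$ by the following identity for commuting operators:
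\begin{equation}\label{eq:compare}
(1-U)B=1-P,\quad(1-U)B'=1-P'\quad\Longrightarrow\quad B'-B=B'P-BP'.
\end{equation}
If $P$ is a convex combination of the $U^n$ with $|n|\le N$, then $B$ can be taken to be a combination of the same powers with coefficients in $[-1,1]$.

\begin{theorem}[Averaging criterion]\label{thm:crit}
For a symmetric map of polynomial growth the following are equivalent.
\begin{itemize}
\item[(i)] Every deformation has a roto-rate.
\item[(ii)] For every oscillating vector field $X$ and every $k$, $\|W_NX\|_0=O(N^{-k})$.
\item[(iii)] The operator $1-U$ is bijective on oscillating vector fields.
\end{itemize}
When they hold, the roto-rate is unique and $F_0$ is Diophantine.
\end{theorem}

\begin{proof}
Assume (i). Write $X=(1-U)^mY$ as in Proposition \ref{prop:formal}(a) and sum by parts $m$ times. This gives
\begin{equation}\label{eq:parts}
\Big\|\sum_n\chi(n/N)\,U^nX\Big\|_0\le C_mN^{1+a-m}\|X\|_{s(m)},
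\end{equation}
which implies (ii).

Assume (ii). By \eqref{eq:poly} and \eqref{eq:interp}, $W_NX$ decays faster than any power in every $C^r$. Let $(1-U)B_N=1-W_N$. By \eqref{eq:poly} and \eqref{eq:compare}, $B_{2N}X-B_NX$ decays in the same way. So $B_NX$ converges along $N=2^j$ to a smooth solution of $(1-U)Y=X$. If $UX=X$, then $X=W_NX\to0$. This proves (iii), and Proposition \ref{prop:formal}(b) then gives (i) and uniqueness.

Finally, let $\rho$ be the left side of \eqref{eq:dio}, and suppose $\rho>0$. Taking $n=0$ shows that $\rho\le\pi|R_0(x)|$. Choose $f\ge0$ supported in the open $\rho$-ball about $x$, with $f(x)=1$ and $\|f\|_s\le C_s\rho^{-s}$. The field $X=(f-f\circ\Phi_{-\theta})R_0$ is oscillating, and $U^nX(x)=f(F_0^nx)R_0(x)$ for $|n|\le N$. With $m\ge a+2$, \eqref{eq:parts} yields $\rho\le CN^{-1}\rho^{-s(m)}$. This is \eqref{eq:dio}.
\end{proof}

\subsection{Slow limit maps}

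For slow maps, the necessary condition \eqref{eq:dio} is also sufficient. We first strengthen each of the two hypotheses. The use of convexity inequalities to bound iterates goes back to Herman \cite{Herman}.

\begin{lemma}\label{lem:boot}
If $F_0$ is slow, then $\|F_0^n\|_r\le C_{r,\epsilon}|n|^\epsilon$ for all $r$, $\epsilon>0$ and $n\ne0$.
\end{lemma}

\begin{proof}
Let $a_r=\limsup_{|n|\to\infty}\log\|F_0^n\|_r/\log|n|$, which is finite by Lemma \ref{lem:chain}. Fix $r>2$ and put $\eta=a_r/(r-2)$. Since $a_2=0$, \eqref{eq:interp} gives $a_j\le(j-2)\eta$ for $2\le j\le r$.

Suppose $\eta>0$. An iterate of order at most $N^{1+\eta}$ is a composition of $O(N^\eta)$ iterates of order at most $N$. Apply Lemma \ref{lem:chain} with $L\lesssim1$. Each term has exponent at most
\[
k\eta+\sum_i(r_i-2)\eta=(r-1)\eta=a_r+\eta
\]
as a power of $N$. Therefore $(1+\eta)a_r\le a_r+\eta$, that is, $a_r\le1$. In all cases $a_j\le(j-2)/(r-2)$. Now let $r\to\infty$.
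\end{proof}

The second lemma uses commutativity to pass from points to tangent frames.

\begin{lemma}\label{lem:frame}
Let $F_0$ be slow and Diophantine. There is $\delta'>0$ such that, for all large $N$, $x\in K$ and $\theta$, some $g=\Phi_{-\theta}\circ F_0^n$ with $|n|\le N$ satisfies, in a chart at $x$,
\[
|g(x)-x|+|Dg(x)-I|\le N^{-\delta'}.
\]
\end{lemma}

\begin{proof}
Use a chart from a finite atlas of balls and half-balls. Put $h=N^{-\delta/2}$ and $\sigma=N^{-\delta/(2d^2+4)}$. For each $y$ near $x$, choose $g_y=\Phi_{-\theta}\circ F_0^{n(y)}$ with $|n(y)|\le N$ and $|g_y(y)-y|\le Ch^2$. The matrices $A_y=Dg_y(y)$ have norm $\lesssim1$. So they can be sorted into $Q\lesssim\sigma^{-d^2}$ classes of diameter at most $\sigma$.

Take a cubic grid in $K$ with a corner at $x$, spacing $h$, and $dQ+1$ points on each side. Its diameter is $\lesssim\sigma^2$, hence at most $\sigma$. On each grid line at most $Q$ points are alone in their class. The number of points that are alone on one of their $d$ lines is thus at most $dQ(dQ+1)^{d-1}$, which is less than the total. So there is a grid point $y$ which, for each $i$, has a partner $z=y+te_i$ with $h\le|t|\le\sigma$ and $|A_z-A_y|\le\sigma$.

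Put the origin at $y$, and write $g=g_y$ and $A=A_y$. For $|w|\lesssim|t|$, Taylor's formula gives
\[
|g(w)-Aw|\lesssim\sigma|t|,\qquad |g_z(w)-z-A(w-z)|\lesssim\sigma|t| .
\]
Up to such errors, $g(g_z(0))=A(I-A)z$ and $g_z(g(0))=(I-A)z$. The two maps commute, so $|(I-A)^2e_i|\lesssim\sigma$ for every $i$.

Let $J=\lceil\sigma^{-1/2}\rceil$ and $M_j=Dg^j(0)$ for $0\le j\le J$. The maps $g^j$ involve iterates of order at most $N^2$, so their $C^2$ norms are $\lesssim1$. The points $g^j(0)$ satisfy $|g^j(0)|\lesssim Jh^2$ and remain in the chart. From $M_{j+1}=Dg^j(g(0))A$ we get $|M_{j+1}-M_jA|\lesssim h^2$, and hence $|M_{j+2}-2M_{j+1}+M_j|\lesssim\sigma$. Summing twice gives
\[
J|A-I|\lesssim|M_J-M_0|+J^2\sigma\lesssim1 .
\]
So $|A-I|\lesssim\sigma^{1/2}$. Since $|x-y|\le\sigma$ and $\|g\|_2\lesssim1$, the lemma follows.
\end{proof}

\begin{theorem}[Existence and uniqueness of the roto-rate]\label{thm:slow}
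A slow symmetric map has the Kruskal property if and only if it is Diophantine. In that case the roto-rate of each deformation is unique, and the loss of derivatives is finite.
\end{theorem}

\begin{proof}
Necessity is part of Theorem \ref{thm:crit}. Suppose $F_0$ is Diophantine. By Lemma \ref{lem:boot}, $\|U^nX\|_r\lesssim\|X\|_r$ for $|n|\le CN$ and every $r$.

Let $X$ be oscillating and put $Y=W_NX$. Then $\|Y\|_1\lesssim\|X\|_1$, and $\|U^nY-Y\|_0\lesssim N^{-1/2}\|X\|_0$ for $|n|\le\sqrt N$. Given $x$ and $\theta$, take $g$ from Lemma \ref{lem:frame} with $\sqrt N$ in place of $N$. Since $g^*=\Phi_{-\theta}^*U^n$,
\[
|\Phi_{-\theta}^*Y(x)-Y(x)|\le C\|Y-U^nY\|_0+|g^*Y(x)-Y(x)|\le CN^{-3\eta}\|X\|_1
\]
for some fixed $\eta>0$. Averaging over $\theta$ gives $\|W_NX\|_0\le CN^{-3\eta}\|X\|_1$.

Next we obtain decay in $C^r$ at a rate independent of $r$. For dyadic $\omega\ge1$, let $X_\omega$ be the oscillating part of $(S_\omega-S_{\omega/2})X$, where $S_{1/2}=0$. Then $X=\sum X_\omega$, and $\|X_\omega\|_s\le C\omega^{s-r-1}\|X\|_{r+1}$ for every $s\ge0$ by \eqref{eq:smooth}. Therefore
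\[
\|W_NX_\omega\|_r\le C\|W_NX_\omega\|_0^{1/2}\|W_NX_\omega\|_{2r}^{1/2}\lesssim N^{-3\eta/2}\omega^{-1/2}\|X\|_{r+1}.
\]
Summing over $\omega$ gives $\|W_NX\|_r\le C_rN^{-\eta}\|X\|_{r+1}$.

Fix an integer $m\ge2/\eta$, and let $(1-U)B_N=1-W_N^m$. We have
\[
\|W_N^mX\|_r\le C_rN^{-2}\|X\|_{r+m},\qquad\|B_NX\|_r\lesssim N\|X\|_r .
\]
By \eqref{eq:compare}, $\|B_{2N}X-B_NX\|_r\lesssim N^{-1}\|X\|_{r+m}$. So $B_{2^j}$ converges to a two-sided inverse of $1-U$ that loses $m$ derivatives. Proposition \ref{prop:formal}(b) completes the proof.
\end{proof}

Recall that a real number $\alpha$ is Diophantine if $|q\alpha-p|\ge cq^{-\nu}$ for some $c,\nu>0$ and all integers $p$ and $q\ge1$.

\begin{corollary}\label{cor:rot}
Let $F_0(x)=\Phi_{\theta_0(x)}(x)$, where $\theta_0:M\to U(1)$ is smooth and invariant. Then $F_0$ has the Kruskal property if and only if $\theta_0$ is constant and $\theta_0/2\pi$ is a Diophantine number.
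\end{corollary}

\begin{proof}
The growth is at most linear, so the Kruskal property implies \eqref{eq:dio}. Then $\alpha=\theta_0/2\pi$ is irrational throughout the dense open set $\{R_0\ne0\}$, so it is constant. Take a point with stabilizer of finite order $k$, and let $\eta=|qk\alpha-p|$. The numbers $nk\alpha$ with $|n|\le1/(4\eta)$ stay within $1/(4q)$ of $q^{-1}\mathbb Z$. So \eqref{eq:dio} gives $1/q\le C\eta^\delta$, and $\alpha$ is Diophantine.

Conversely, let $\alpha$ be Diophantine. Dirichlet's theorem gives coprime $p,q$ with $q\le N$ and $|q\alpha-p|\le1/N$. Then $q\ge(cN)^{1/\nu}$, and the first $q$ multiples of $\alpha$ are $2/q$-dense modulo one. Theorem \ref{thm:slow} applies.
\end{proof}

The angles excluded by Corollary \ref{cor:rot} form a set of Hausdorff dimension zero. The same is true for every slow map.

\begin{theorem}[Size of the exceptional set]\label{thm:dim}
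Let $G$ be a slow symmetric map. Then $\Phi_\theta\circ G$ is Diophantine, and so has the Kruskal property, for all $\theta$ outside a set of Hausdorff dimension zero.
\end{theorem}

\begin{proof}
It suffices to treat one domain $K$. Fix $\epsilon\in(0,1/2)$, let $N=2^J$ and $\rho=N^{-\epsilon}$, and take a $\rho$-net with $O(\rho^{-d})$ points. For $x$ in the net, at least $c\rho^dN$ of the points $G^jx$ with $0\le j<N$ lie in one $\rho$-ball. Subtracting the first such time from all of them gives a set $Q_x\subset[0,N)$ with $\#Q_x\ge c\rho^dN$ and $\dist(G^qx,x)\lesssim\rho$ for $q\in Q_x$. Put
\[
p_x(t)=\frac1{\#Q_x}\sum_{q\in Q_x}e^{iqt}.
\]
We have $|p_x'|\le N$ and $\int|p_x|^2=2\pi/\#Q_x$. So $\{|p_x|\ge1/2\}$ is covered by $O(\rho^{-d})$ arcs of length $2/N$. Let $E_N$ be the set of $\theta$ with $|p_x(k\theta)|\ge1/2$ for some $x$ in the net and some $1\le k\le1/\rho$. It is covered by $O(\rho^{-2d-2})$ such arcs. Hence $\limsup_JE_{2^J}$ has dimension at most $(2d+2)\epsilon$.

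Let $\theta\notin E_N$, and let $n$ be a sum of $J$ independent uniform elements of $Q_x$. Then $n\le N^2$ and $\dist(G^nx,x)\lesssim\rho$. The law of $n\theta$ has Fourier coefficients $c_k=p_x(k\theta)^J$, so $|c_k|\le1/N$ for $1\le k\le1/\rho$. By the Erd\H os--Tur\'an inequality \cite{KN}, its discrepancy is at most
\[
C\Big(\rho+\sum_{1\le k\le1/\rho}|c_k|/k\Big)=O(\rho).
\]
So the values $n\theta$ are $O(\rho)$-dense. The points $(\Phi_\theta\circ G)^nx=\Phi_{n\theta}G^nx$ therefore come within distance $\lesssim\rho$ of every point of the circle through $x$. Slowness extends this from the net to all of $K$. Thus \eqref{eq:dio} holds for $\theta\notin\limsup E_N$. Since $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Deformations with Hamiltonian structure}

\begin{theorem}[Existence of an adiabatic invariant]\label{thm:noether}
Let $F_0$ have polynomial growth and the Kruskal property. Let $F_\gamma$ be a deformation preserving a smooth family of closed $2$-forms $\Omega_\gamma$. Then $\Lie_{R_\gamma}\Omega_\gamma=0$.

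Suppose also that $\Omega_\gamma=-\mathbf d\vartheta_\gamma$. Let $\mu_\gamma$ be the average of $\iota_{R_\gamma}\vartheta_\gamma$ over the formal flow of $R_\gamma$. Then, as formal power series,
\begin{equation}\label{eq:flux}
F_\gamma^*\mu_\gamma-\mu_\gamma=\frac1{2\pi}\oint(F_\gamma^*\vartheta_\gamma-\vartheta_\gamma),
\end{equation}
where the integral is over any loop $\theta\mapsto\Phi_\theta x$. Thus $\mu_\gamma$ is an adiabatic invariant if and only if this period vanishes to all orders. This is the case if $F_\gamma$ is Hamiltonian, or if the loops vanish in $H_1(M;\mathbb R)$.
\end{theorem}

\begin{proof}
We first show that an oscillating $1$-form $\alpha$ with $U\alpha=\alpha$ is zero. Its metric dual equals $(1-U)Y$ for some $Y$, so $|\alpha|^2=(1-U)(\alpha(Y))$. Hence $\sum_{n\in\mathbb Z}|\alpha|^2(F_0^nx)<\infty$. If $R_0(x)\ne0$, then by \eqref{eq:dio} the orbit of $x$ enters each neighborhood of $x$ infinitely often, so $\alpha(x)=0$. Such points are dense.

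Use a bar for tensors transformed by $\exp(-\Lie_{G_\gamma})$, as in Proposition \ref{prop:formal}(b). The oscillating part of $\iota_{R_0}\overline\Omega_\gamma$ is $\overline F_\gamma$-invariant. Applying the first paragraph to its lowest-order term shows that it vanishes. So $\Lie_{R_0}\overline\Omega_\gamma=\mathbf d\iota_{R_0}\overline\Omega_\gamma$ is both invariant and oscillating, hence zero.

The form $\sigma_\gamma=F_\gamma^*\vartheta_\gamma-\vartheta_\gamma$ is closed, so by Cartan's formula $\overline\sigma_\gamma-\sigma_\gamma$ is exact. Since $\overline\mu_\gamma=\iota_{R_0}\langle\overline\vartheta_\gamma\rangle$, we obtain
\[
\overline F_\gamma^*\overline\mu_\gamma-\overline\mu_\gamma=\iota_{R_0}\langle\overline\sigma_\gamma\rangle=\frac1{2\pi}\oint\sigma_\gamma .
\]
All the loops are homotopic, so the right side is constant on $M$, and \eqref{eq:flux} follows. For a Hamiltonian map, $\sigma_\gamma$ is exact.
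\end{proof}

\section{Necessity of the growth conditions}\label{sec:converse}

In this section $M$ is closed and $F_0$ is an arbitrary symmetric map. Since $1-U^{-1}=-U^{-1}(1-U)$, the solvability statements used below hold equally for $F_0$ and $F_0^{-1}$.

\begin{definition}
Let $\pi:\widehat M\to M$ be the unit sphere bundle of $TM\oplus\mathbb R$. We identify $TM$ with the open upper hemisphere by $v\mapsto(v,1)/\sqrt{1+|v|^2}$. The \textbf{tangent lift} of a diffeomorphism $f$ is
$\widehat f(v,t)=(Df\,v,t)/|(Df\,v,t)|$.
\end{definition}

The manifold $\widehat M$ is closed and connected, and $\widehat F_0$ is symmetric for the action $\widehat\Phi_\theta$. If $\widehat F_0$ has the Kruskal property, so does $F_0$: solve the homological equation for the lifted field, then restrict to the zero section and project. The existence argument in Proposition \ref{prop:formal}(b) needs only this surjectivity.

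\subsection{Arbitrary loss of derivatives}

\begin{theorem}[Polynomial growth is necessary]\label{thm:poly}
If $\widehat F_0$ has the Kruskal property, then $F_0$ has polynomial growth.
\end{theorem}

\begin{proof}
Let $X$ be a vector field on $\widehat M$. Then $v\mapsto\pi_*X(v)$ is a vector field on each linear space $T_xM$. Its divergence defines a function $\mathcal DX$ on $TM$. Divergence is invariant under linear maps, so $\mathcal D(\widehat f^*X)=(\mathcal DX)\circ Df$. The hemisphere map has first and second derivatives of size $O(1/(1+|v|))$. Hence, for $v,v'$ in the same fiber,
\begin{equation}\label{eq:div}
|\mathcal DX(v)|\le\frac{C\|X\|_1}{1+|v|},\qquad|\mathcal DX(v)-\mathcal DX(v')|\le C\|X\|_2|v-v'| .
\end{equation}

Suppose $|DF_0^n|=H^2$ at some point, with $n>0$ and $H$ large. Choose an orbit $v_j=DF_0^jv_0$ with $|v_0|=1/H$ and $|v_n|=H$, and a time $k<n$ with $1\le|v_k|\le C$. The generator of $\widehat\Phi$ at $v$ has components $R_0$ and $\nabla_vR_0$, and $|R_0|+|\nabla R_0|\ge c$ on $M$. So there is $w_k$ in the fiber of $v_k$, with $|w_k|\le C$, such that this generator has length at least $c'$ on the segment $w_k+[0,1]v_k$. Let $w_j$ be the orbit of $w_k$, and put
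\[
p_j(t)=w_j+tv_j,\qquad\mathcal O_t=\{p_j(t):0\le j<n\}.
\]
There is an interval $I\subset[0,1]$ of length $1/4$ on which $|p_n(t)|\ge H/4$.

Let $\rho=c''/n$ with $c''$ small, and fix $t_1\in I$. Choose in turn:
\begin{itemize}
\item $t_2\in I$ such that $p=p_k(t_2)$ is at distance at least $\rho$ from $\mathcal O_{t_1}$;
\item $t_3\in I$ such that $p'=p_k(t_3)$ is at distance at least $\rho$ from $\mathcal O=\mathcal O_{t_1}\cup\mathcal O_{t_2}$;
\item $\theta$ such that $\widehat\Phi_\theta p$ and $\widehat\Phi_\theta p'$ are at distance at least $\rho$ from $\mathcal O$.
\end{itemize}
This is possible because each requirement excludes a set of parameters of measure $O(n\rho)$.

Let $b\ge0$ be a bump function at $p$, with $b(p)=1$ and radius a small multiple of $\rho$. In a local trivialization put $e=p'-p$, and take $X'$ compactly supported in $TM$ with
\[
\pi_*X'(x,v)=e\int_0^1b(x,v-\sigma e)\,d\sigma,\qquad\|X'\|_s\le C_s\rho^{-s}.
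\]
Then $\mathcal DX'(x,v)=b(x,v)-b(x,v-e)$. The field $X=X'-\widehat\Phi_{-\theta}^*X'$ is oscillating, and $\mathcal DX=b$ on $\mathcal O$. By Proposition \ref{prop:formal}(a), $X=(1-\widehat F_0^*)Y$ with $\|Y\|_2\le Cn^s$. Put $u=\mathcal DY$. Since $b$ vanishes on $\mathcal O_{t_1}$, telescoping and \eqref{eq:div} give
\begin{align*}
1&\le\sum_{j=0}^{n-1}\big[\mathcal DX(p_j(t_2))-\mathcal DX(p_j(t_1))\big]\\
&=u(p_0(t_2))-u(p_0(t_1))-u(p_n(t_2))+u(p_n(t_1))\le Cn^s/H .
\end{align*}
So $|DF_0^n|\le Cn^{2s}$. The same argument applies to $F_0^{-1}$.
\end{proof}

\subsection{Sublinear loss of derivatives}

No lift is needed in this subsection. Given $x\in M$, write $s(i,j)=|DF_0^{j-i}(F_0^ix)|$, so that $s(i,k)\le s(i,j)s(j,k)$. For $i<j$, the number $s(i,j)$ measures stretching during $[i,j]$, and $s(j,i)$ measures compression. The next lemma says that strong stretching cannot be followed by strong compression.

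\begin{lemma}\label{lem:key}
Suppose $F_0$ has the Kruskal property with sublinear loss. For each $\epsilon\in(0,1)$ the following holds for all large $Z$, uniformly in $x$. If $a<j<b\le a+Z$ and $s\le Z$ on $[a,b]^2$, then
\[
\min\{s(a,j),s(b,j)\}\le Z^\epsilon .
\]
\end{lemma}

\begin{proof}
Take $j=0$ and put $c_n(y)=|DF_0^n(y)^{-1}|$. Suppose that $c_a(x)$ and $c_b(x)$ both exceed $H=Z^\epsilon$. For $\dist(y,x)\le Z^{-6}$ and $i,i'\in[a,b]$,
\begin{equation}\label{eq:tube}
|DF_0^{i'-i}(F_0^iy)|\le2Z,\qquad|D^kF_0^{i'-i}(F_0^iy)|\le C_kZ^{3k-2}.
\end{equation}
Indeed, the first bound implies the second by Lemma \ref{lem:chain}. Together they make the first norm $CZ^5$-Lipschitz in $y$. So \eqref{eq:tube} follows by continuity in the radius.

\emph{Step 1: a point that does not return.} The running maximum of $c_n(x)$ passes from below $H/2$ to above $H$ in at most $Z$ steps. After decreasing $b$ we may thus assume that $c_b(x)\ge H/2$ and $c_b(x)\ge c_n(x)+1/Z$ for $0\le n<b$. Do the same for $a$. For $0\ne n\in[a,b]$ we claim that
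\[
\dist(F_0^nx,x)\ge Z^{-10}\quad\text{or}\quad|DF_0^n(x)-I|\ge Z^{-10}
\]
in normal coordinates at $x$. If both failed for some $n>0$, then
\[
c_b(x)\le c_n(x)\,c_{b-n}(F_0^nx)\le(1+CZ^{-10})(c_{b-n}(x)+CZ^{-5})<c_{b-n}(x)+1/Z,
\]
a contradiction. The case $n<0$ is the same.

Consider the ball of radius $Z^{-15}$ about $x$. In the first alternative, $\dist(F_0^ny,y)\ge Z^{-10}/2$ on this ball. In the second, a component of $F_0^ny-y$ has a directional derivative at least $cZ^{-10}$ throughout the ball. Either way, the set where $\dist(F_0^ny,y)\le Z^{-27}$ has relative volume $O(Z^{-2})$. The same holds for the set where $|R_0|\le Z^{-27}$, because $|R_0|+|\nabla R_0|\ge c$. So the ball contains a point $y$ with
\[
|R_0(y)|\ge Z^{-27},\qquad\dist(F_0^ny,y)\ge Z^{-27}\quad(0\ne n\in[a,b]).
\]
Also $c_a(y),c_b(y)\ge H/3$.

\emph{Step 2: a test field.} Use normal coordinates $z$ at $y$. Choose a unit covector $\xi$ with
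\[
|\xi\cdot R_0(y)|\ge cZ^{-27},\qquad|\xi\,DF_0^n(y)^{-1}|\ge cH\quad(n=a,b).
\]
For small $c$, each condition excludes only a thin band of the sphere. Let $\rho=Z^{-30}$ and $\lambda=Z^{60}$, and let $\varphi$ be a fixed real bump function in the unit ball. Define a complex vector field and a linear functional by
\[
V=\varphi(z/\rho)e^{i\lambda\xi\cdot z}\partial_1,\qquad
\psi(Y)=\rho^{-d}\int Y^1(z)\,\varphi(z/\rho)e^{-i\lambda\xi\cdot z}\,dz .
\]
For $X=\Lie_{R_0}V$ we have $|\psi(X)|\ge c\lambda Z^{-27}-C(\lambda\rho+\rho^{-1})\ge1$. For $0\ne n\in[a,b]$, the map $F_0^n$ moves the $\rho$-ball off itself, so $\psi(U^nX)=0$.

Fix $r$ with $r\epsilon/2\ge2+60\ell(r)$. Treating real and imaginary parts separately, solve $(1-U)Y=X$ with $\|Y\|_r\le C\lambda^{r+\ell(r)}$. Since $U^aY-U^bY=\sum_{a\le n<b}U^nX$,
\begin{equation}\label{eq:lower}
|\psi(U^aY)|+|\psi(U^bY)|\ge1 .
\end{equation}

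\emph{Step 3: both terms are small.} Let $n\in\{a,b\}$ and $\omega=\lambda H^{1/2}$. By \eqref{eq:smooth},
\[
|\psi(U^n(Y-S_\omega Y))|\le CZ\omega^{-r}\lambda^{r+\ell(r)}\le C/Z .
\]
In the remaining term substitute $z=F_0^{-n}(w)$. This gives
\[
\psi(U^nS_\omega Y)=\int A(w)e^{-i\lambda\phi(w)}\,dw,\qquad\phi(w)=\xi\cdot F_0^{-n}(w).
\]
By \eqref{eq:smooth} and \eqref{eq:tube}, $|D^kA|\le C_kZ^{C'}\omega^k$ with $C'$ independent of $k$. On the support of $A$ we have $|\nabla\phi|\ge cH/2$. There the field $\mathsf v=\nabla\phi/|\nabla\phi|^2$ satisfies $|D^k\mathsf v|\le C_kH^{-1}Z^{4k}$. Integration by parts replaces $A$ by $(i\lambda)^{-1}\operatorname{div}(A\mathsf v)$ and gains a factor $\omega/(\lambda H)=Z^{-\epsilon/2}$. After sufficiently many such steps the integral is $O(1/Z)$. This contradicts \eqref{eq:lower}.
\end{proof}

\begin{theorem}[Subpolynomial growth is necessary]\label{thm:subpoly}
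If $F_0$ has the Kruskal property with sublinear loss, then $\|F_0^n\|_1\le C_\epsilon|n|^\epsilon$ for all $\epsilon>0$ and $n\ne0$, and $F_0$ is Diophantine.
\end{theorem}

\begin{proof}
The second claim follows from the first and Theorem \ref{thm:crit}. Suppose the first fails. After replacing $F_0$ by its inverse if necessary, there are $c>0$ and pairs $(T,H)$, with $H$ arbitrarily large, such that
\[
2H=\max_M|DF_0^T|=\max_{|n|\le T}\max_M|DF_0^n|\ge T^c .
\]
Let $E=\{|DF_0^T|\ge H\}$. Since $|D^2F_0^T|\le CTH^3$, we have $\vol E\ge H^{-C_1}$. Here $C_1$, and $C_2$ below, depend only on $c$ and $d$. Put $\kappa=1/(3d)$ and $Z=H^\Lambda$, where $\Lambda\ge3$ is a constant to be chosen.

Fix $x\in E$, and let $t_0=0$ and $t_1=T$. For $k\ge1$, let $t_{k+1}$ be the least $j>t_k$ such that $s(i,j)\ge H$ for some $i\in[t_k,j)$, or $\infty$ if there is none. We claim that
\begin{equation}\label{eq:nocomp}
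s(b,j)\le H^\kappa\quad\text{whenever }k\ge1\text{ and }t_k\le j\le b\le\min(t_{k+1},Z).
\end{equation}
Take a counterexample with $b$ least. By minimality of $b$ and of the stopping times, $s\le CH$ on $[t_{k-1},t_k]^2$ and on $[t_k,b]^2$. So $s\le Z$ on $[t_{k-1},b]^2$. Choose $a\in[t_{k-1},t_k)$ with $s(a,t_k)\ge H$. Then $s(a,j)\ge H/s(j,t_k)\ge H^{1-\kappa}$, while $s(b,j)>H^\kappa$. For large $H$ this contradicts Lemma \ref{lem:key} with $\epsilon=\kappa/\Lambda$.

Consider a block $[t_k,t_{k+1}]\subset[T,Z]$. By \eqref{eq:nocomp}, all singular values of the derivative across it are at least $H^{-\kappa}$, and the largest is at least $H^{1-\kappa}$. Its Jacobian is therefore at least $H^{1/2}$. So if $t_k\le n<t_{k+1}$ and $n\le Z$,
\[
|\det DF_0^n(x)|\ge(2H)^{-2d}H^{(k-1)/2}.
\]
Let $m_n(x)$ be the number of times $i\in[0,n]$ with $F_0^ix\in E$. Such a visit ends the current block within $T$ steps, so $m_n(x)\le(k+1)T$. It follows that $|\det DF_0^n(x)|\ge H^{-C_2}m_n(x)^2$.

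For fixed $y$, as $n$ runs through the times with $F_0^{-n}y\in E$, the numbers $m_n(F_0^{-n}y)$ are $1,2,3,\dots$. Changing variables therefore gives
\[
H^{\Lambda-C_1-C_2}\le\sum_{0\le n\le Z}\int_E\frac{|\det DF_0^n|}{m_n^2}\le\vol M\sum_{m\ge1}\frac1{m^2}.
\]
This is impossible for $\Lambda>C_1+C_2$ and $H$ large.
\end{proof}

\subsection{Characterization of the limit maps}

\begin{theorem}[Characterization]\label{thm:class}
Let $F_0$ be any diffeomorphism of a closed connected manifold that commutes with a non-trivial circle action.
\begin{itemize}
\item[(1)] The lift $\widehat F_0$ has the Kruskal property if and only if $F_0$ has polynomial growth and $\widehat F_0$ satisfies condition (ii) of Theorem \ref{thm:crit}.
\item[(2)] The following are equivalent:
\begin{itemize}
\item[(a)] $F_0$ is slow and Diophantine;
\item[(b)] $\widehat F_0$ has the Kruskal property with finite loss;
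\item[(c)] $\widehat F_0$ has the Kruskal property with sublinear loss.
\end{itemize}
\end{itemize}
In both cases every deformation of $F_0$ or of $\widehat F_0$ has a unique roto-rate.
\end{theorem}

\begin{proof}
The norm $\|\widehat F_0^n\|_r$ is bounded by a polynomial in $\|F_0^n\|_{r+1}$ and $\|F_0^{-n}\|_1$. By Lemmas \ref{lem:chain} and \ref{lem:boot}, polynomial growth and slowness thus pass to the lift. Part (1) and the last sentence follow from Theorems \ref{thm:crit} and \ref{thm:poly}.

Under (a), the lift is Diophantine by Lemma \ref{lem:frame}, so Theorem \ref{thm:slow} gives (b). Clearly (b) implies (c). Under (c), Theorem \ref{thm:subpoly} shows that $\widehat F_0$ is Diophantine and that $\|\widehat F_0^n\|_1=|n|^{o(1)}$. Restriction to the zero section gives the same for $F_0$. The unit ball bundle is then mapped into $\{|v|\le|n|^{o(1)}\}$, where the hemisphere map distorts lengths by at most $|n|^{o(1)}$. So the derivative of $v\mapsto DF_0^nv$ on the unit ball bundle is at most $|n|^{o(1)}$. This bounds $D^2F_0^n$ and proves (a).
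\end{proof}

\section{Examples}\label{sec:ex}

In both examples $q_j=2^{j!}$ and $\beta=2\pi\sum_{j\ge1}1/q_j$. Thus $q_j=q_{j+1}^{o(1)}$, and $\beta$ is within $C/q_{j+1}$ of a multiple of $2\pi/q_j$.

\subsection{Skew products with a variable rotation angle}

Skew products of the following kind go back to Furstenberg \cite{Fur}. Examples with subpolynomial growth appear in \cite[Proposition 7.11]{CP}. Fix $a\in[0,1)$ and put
\[
\tau_n(x)=\sum_jq_{j+1}^a\big[\cos q_j(x+n\beta)-\cos q_jx\big],\qquad
F_0(x,\zeta)=(x+\beta,\;\zeta+\theta_0+\tau_1(x)).
\]
The circle acts on $\mathbb T^2$ by translating $\zeta$.

\begin{proposition}\label{prop:ex}
Let $\theta_0/2\pi$ be Diophantine. Then $F_0$ and $\widehat F_0$ have the Kruskal property with loss $O(r)$. Moreover $\|F_0^n\|_r\le|n|^{a+o(1)}$ for each $r$, while $n^{-a}\|F_0^n\|_1$ is unbounded.
\end{proposition}

\begin{proof}
We have $F_0^n(x,\zeta)=(x+n\beta,\zeta+n\theta_0+\tau_n(x))$ and
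\[
\|\tau_n\|_r\le C\sum_jq_{j+1}^aq_j^r\min(1,|n|q_j/q_{j+1})\le C_{r,\epsilon}|n|^{a+\epsilon}.
\]
For $n=q_{j+1}/(2q_j)$ the angle $nq_j\beta$ tends to $\pi$ modulo $2\pi$. The Fourier coefficient at frequency $q_j$ then gives $\|\tau_n'\|_0\ge cq_jq_{j+1}^a$. This proves the growth statements.

The rest of the argument applies to both $F_0$ and its lift. The angle $q_iq_j\beta$ is within $Cq_k^2/q_{k+1}$ of $2\pi\mathbb Z$, where $k=\max(i,j)$. Hence $F_0^{q_j}$ is within $q_{j+1}^{a-1+o(1)}$ of $\Phi_{q_j\theta_0}$ in every $C^r$. Put $\Theta_j=\Phi_{q_j\theta_0}^*$, and let the integer $\nu$ be a Diophantine exponent for $\theta_0/2\pi$. By Fourier series along the circles, $1-\Theta_j$ is invertible on oscillating fields, with bound $Cq_j^\nu$ and a loss of $\nu+2$ derivatives. So
\[
P_j=(1-\Theta_j)^{-1}(U^{q_j}-\Theta_j)
\]
has norm at most $q_{j+1}^{a-1+o(1)}$, with a fixed loss. We have $(1-U)B_j=1-P_j^m$ for
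\[
B_j=(1+U+\dots+U^{q_j-1})(1-\Theta_j)^{-1}(1+P_j+\dots+P_j^{m-1}).
\]
By \eqref{eq:poly}, $\|B_jX\|_r\le C_{r,m}q_j^{C(r+1)}\|X\|_{r+Cm}$. Take $m$ to be a large multiple of $r+1$. Then \eqref{eq:compare} shows that $B_jX$ converges in $C^r$, with loss $O(r)$. The same identity shows that the limit does not change when $m$ increases, so the limit is smooth. It inverts $1-U$, and Proposition \ref{prop:formal}(b) applies.
\end{proof}

For $a=0$ the map is slow, and Diophantine by Theorem \ref{thm:slow}. Its iterates have unbounded derivatives, so it belongs to no smooth action of a compact group. For $0<a<1$ the example shows that sublinear loss cannot be weakened to linear loss in Theorems \ref{thm:subpoly} and \ref{thm:class}.

\subsection{An oscillator coupled to a slow area-preserving map}

The following is a simple case of the Anosov--Katok construction \cite{AK}. For $j\ge2$, place $q_j$ discs of radius $q_j^{-2}$ evenly on the circle $|z|=1-1/q_j$ in $\mathbb R^2$. In the disc with center $z_0$, let $h_j$ rotate $z$ about $z_0$ through the angle $j\chi(q_j^4|z-z_0|^2)$. Outside the discs let $h_j$ be the identity. Write $\mathcal R_\theta$ for rotation about the origin. Define $g=h_j\mathcal R_\beta h_j^{-1}$ on the annulus swept out by these discs, and $g=\mathcal R_\beta$ off all the annuli.

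Since $h_j$ commutes with $\mathcal R_{2\pi/q_j}$, on the $j$th annulus we have
\[
\|g^n-\mathcal R_{n\beta}\|_r\le C_rq_j^{C_r}\min(1,|n|/q_{j+1}).
\]
So $g$ is smooth and area-preserving, and its iterates grow subpolynomially in every $C^r$. Their derivatives are unbounded, because some $\mathcal R_{n\beta}$ moves the $j$th family of discs off itself.

Let the circle rotate the second factor of $\mathbb R^2\times\mathbb R^2$. Then $g\times\mathrm{id}$ is a slow symmetric map. By Theorems \ref{thm:dim} and \ref{thm:noether}, for $\theta$ outside a set of dimension zero, every symplectic deformation of $g\times\mathcal R_\theta$ has an adiabatic invariant to all orders. Its leading term is, up to sign, the action of the oscillator.

\section{Discussion}\label{sec:disc}

The definition of nearly-periodic maps in \cite{BHL} was motivated by the idea that the limiting orbits should sample their circles. Condition \eqref{eq:dio} is a quantitative form of that idea. With subpolynomial growth it is enough for a roto-rate and an adiabatic invariant, even when the orbits do not stay on their circles.

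The converse results resemble Katok's conjecture that cohomology-free systems are Diophantine translations of tori; see \cite{Forni}. Here the homological equation is imposed only on oscillating fields. The map need not be minimal, no invariant volume is assumed, and Proposition \ref{prop:ex} shows that it need not be conjugate to a translation. Testing the equation along finite orbit segments follows an idea of Mather \cite{Mather}. The counting argument in Theorem \ref{thm:subpoly} is related to the use of finite length for interval maps in \cite{PS}.

Our equivalences for arbitrary limit maps involve the tangent lift. We have not been able to remove it, and two questions remain open.
\begin{enumerate}
\item Does the Kruskal property with finite loss for $F_0$ itself imply that $F_0$ is slow? Theorem \ref{thm:subpoly} bounds the first derivative of the iterates, while Theorem \ref{thm:slow} uses the second.
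\item Does the Kruskal property for $F_0$ itself, with no condition on the loss, imply polynomial growth? If so, Theorem \ref{thm:crit} would describe all limit maps with the property on closed manifolds.
\end{enumerate}

\end{document}
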